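\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{The Chow ring of $\M_{5,n}$ is finitely generated exactly for $n\le 13$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
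We show that the rational Chow ring $A^*(\M_{5,n})$ is tautological for all $n\le 13$, and that over $\CC$ it is not finitely generated for any $n\ge 14$.
\end{abstract}

\section{Introduction}

The moduli spaces $\M_{g,n}$ of smooth pointed curves are the pieces from which the moduli spaces of stable curves are built. The $\psi$ and $\kappa$ classes generate a finite-dimensional subring of $A^*(\M_{g,n})$, and the Chow ring is called \emph{tautological} if it equals this subring. For a fixed genus, one would like to know for which $n$ the Chow ring is tautological, or at least finitely generated.

In genus five, the Chow ring was shown to be tautological by Izadi for $n=0$ \cite{Izadi}, by Canning and Larson for $n\le7$ \cite{CL}, and by Liu for $n=8,9$ \cite{Liu1}. Liu then proved that $A^*(\M_{5,10})$ is finitely generated \cite{Liu2} and, in characteristic zero, tautological \cite{Liu3}. For $n\ge14$ there are non-tautological classes \cite{Arena,FT}, although their existence does not rule out finite generation. We settle both questions for all $n$.

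\begin{theorem}\label{main}
\begin{enumerate}
\item For $n\le13$, the Chow ring of $\M_{5,n}$ is tautological, and $\M_{5,n}$ has the Chow--K\"unneth generation property.
\item For $n\ge14$, the Chow ring of $\M_{5,n}$ over $\CC$ has uncountable dimension over $\QQ$.
\end{enumerate}
Thus, over $\CC$, the $\QQ$-algebra $A^*(\M_{5,n})$ is finitely generated if and only if $n\le13$.
\end{theorem}

Write $\PP^4=\PP V$. Let $U\subset G(3,\Sym^2V^\vee)$ be the open set of nets of quadrics that cut out a smooth curve $C$. Let $U_n\subset U\times(\PP^4)^n$ parametrize such a net together with $n$ distinct points of $C$. The two parts of Theorem \ref{main} come from the following two results.

\begin{theorem}\label{nets}
For $n\le13$, the restriction map $A^*\bigl(G(3,\Sym^2V^\vee)\times(\PP^4)^n\bigr)\to A^*(U_n)$ is surjective.
\end{theorem}

\begin{theorem}\label{infinite}
If $5\le g\le7$ and $2g+n\ge24$, then the Chow ring of $\M_{g,n}$ over $\CC$ has uncountable dimension.
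\end{theorem}

\textbf{Proof technique and outline of the paper.}
Like \cite{CL,Liu1,Liu2}, we stratify by gonality and study the conditions that the marked points impose on quadrics. Section \ref{reduction} treats the trigonal locus and reduces Theorem \ref{main}(1) to Theorem \ref{nets}. Section \ref{ten} gives a short proof for $n\le10$, using the classical link between self-associated points and orthogonal Grassmannians \cite{EP}.

For larger $n$ we do not classify the dependent configurations. In Section \ref{pencils} we pass from nets to pencils, by an argument modelled on Jiang's Quot formula \cite{Jiang}. This leaves only some classes on the bielliptic locus, and a sign argument disposes of them for $n=11,13$. For $n=12$ we need a relation, which Section \ref{twelve} obtains from maps to sextic del Pezzo surfaces. Excess intersection along the bielliptic locus was used earlier, on a Hurwitz space in genus $11$, by Canning and Larson \cite{CL11}.

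Section \ref{inf} proves Theorem \ref{infinite}. We restrict a bielliptic cycle to a boundary stratum, following Graber--Pandharipande and van Zelm \cite{GP,vZ}. Our stratum has genus two, and we detect the cycle in a local system suggested by Petersen's computation \cite{Petersen}. The last step uses the Hecke action on cusp forms of weight $24$, which also appears in the study of $d$-elliptic loci in \cite{GGI}. The appendix contains two computations needed in that section.

\textbf{Notation.} Chow groups have rational coefficients, and we use the intersection theory of \cite{Fulton}. A stack $M$ has the Chow--K\"unneth generation property (CKgP) if $A_*(M)\otimes A_*(Y)\to A_*(M\times Y)$ is onto for every finite type stack $Y$ stratified by quotient stacks. For $T\to\M_5$ we put $T_n=T\times_{\M_5}\M_{5,n}$. The marked points are $p_i$, their sum is $\Gamma$, and $\pi_i$ forgets $p_i$. Powers of a family are fiber powers over its base.

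\textbf{Convention.} Projective bundles parametrize lines.

\textbf{Characteristic hypothesis.} In Sections \ref{reduction}--\ref{twelve} the ground field is algebraically closed, of characteristic $0$ or greater than $5$. After that it is $\CC$.

\section{Reduction to complete intersections}\label{reduction}

The first two lemmas will be used here and again in Section \ref{twelve}.

\begin{lemma}\label{few}
Let $T\to M$ be a proper morphism over $\M_5$. Let $D_1,\dots,D_m$ be relative effective Cartier divisors on the curve over $T$, of total degree less than $n$. Pull back a class from $T$ to $T_n$ and multiply it by a polynomial in the $\psi_i$ and $p_i^*D_j$. Then its pushforward to $M_n$ is a sum of classes $\psi_i^a\,\pi_i^*\gamma$ with $\gamma\in A_*(M_{n-1})$.
\end{lemma}
\begin{proof}
The $n$ distinct points cannot all lie on $\bigcup D_j$. So in a nonzero monomial, some index $i$ occurs in no factor $p_i^*D_j$. Apply flat base change along $\pi_i$.
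\end{proof}

Consider a smooth projective family of rational surfaces $X$ over a smooth base. Suppose given a flat family of anticanonical curves $E\subset X$ and a line bundle $A$ on $X$ of degree $n$ on $E$. Let $Y\subset E^n$ and $Y'\subset E^{n-1}$ be the open sets where all the points are smooth points of their fiber.

\begin{lemma}\label{anti}
The locus $Y_0\subset Y$ where $\OO_E(x_1+\dots+x_n)\cong A|_E$ is the image of a section of $Y\to Y'$ over an open subset of $Y'$. Hence $A^*(Y)\to A^*(Y_0)$ is onto, and a class supported over a closed subset of the base has a lift supported over that subset.
\end{lemma}
\begin{proof}
Every fiber has $\omega_E\cong\OO_E$ and $h^0(\OO_E)=1$. So $h^1(\OO_E(x))=0$ and $h^0(\OO_E(x))=1$ for a smooth point $x$. Thus $A|_E(-x_1-\dots-x_{n-1})$ has the form $\OO_E(x)$ exactly when its $h^1$ vanishes and its section has finite zero scheme. These conditions are open. Where they hold, the zero scheme is a relative Cartier divisor of degree one, which gives the section. To lift a class from $Y_0$, extend it to $Y'$ and pull it back to $Y$.
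\end{proof}

Canning and Larson proved that classes on $\M_{5,n}$ supported on the hyperelliptic locus are tautological for $n\le16$, and that those supported on the locus of gonality at most $3$ are tautological for $n\le12$; see \cite[Theorem 6.1, Lemma 9.9]{CL} and \cite{CLhyp}. We need one more case.

\begin{prop}\label{trig}
If $A^*(\M_{5,12})$ is tautological, then so is every class on $\M_{5,13}$ supported on the locus of gonality at most $3$.
\end{prop}
\begin{proof}
We may remove the hyperelliptic locus. Let $X$ be the blowup of $\PP^2$ at a point, with classes $h$ and $e$. The trigonal locus $\mathcal T$ is the quotient by $\operatorname{Aut}X$ of the space of smooth curves $C\in|5h-2e|$. All spaces below are taken modulo $\operatorname{Aut}X$, which we regard as the stabilizer of a vector in $GL_3$.

Let $A'\subset A^*(\mathcal T_{13})$ be the subring generated by pullbacks from $\mathcal T$ and from $X^{13}$. Since $K_C=(2h-e)|_C$, it is generated over $A^*(\mathcal T)$ by the $\psi_i$ and $p_i^*e$. As $C\cdot e=2$, Lemma \ref{few} shows that $A'$ pushes forward to tautological classes. We prove that $A'=A^*(\mathcal T_{13})$.

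By Serre duality on $C$, the points impose independent conditions on $|5h-2e|$ unless $\Gamma\sim-K_X|_C$. The independent locus is open in a projective bundle over an open part of $X^{13}$, so $A'$ surjects onto its Chow ring.

Let $E$ be the universal curve over $|-K_X|=\PP^8$, and put $\mathcal Z=\mathcal T_{13}\times_{X^{13}}E^{13}$. Since $H^1(X,-K_X-C)=0$, the proper map $\mathcal Z\to\mathcal T_{13}$ has image the dependent locus. On $\mathcal Z$ we have $\Gamma=C\cap E$, because $C\cdot E=13$. So $\mathcal Z$ is \'etale over the space of pairs $(C,E)$, and is smooth of the expected dimension.

Apply Lemma \ref{anti} with $A=\OO_X(5h-2e)$. Since $H^1(X,C+K_X)=0$, the space $\mathcal Z$ is open in a projective bundle over an open part of $Y_0$. Thus $A^*(\mathcal Z)$ is generated over $A^*(\mathcal T)$ by restrictions of classes $\gamma\in A^*(Y)$. Extend $\gamma$ to $E^{13}$, push it to $X^{13}$, and pull back to $\mathcal T_{13}$. The result is the pushforward of $\gamma|_{\mathcal Z}$, which therefore lies in $A'$.
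\end{proof}

The next lemma is standard; compare \cite{Totaro}.

\begin{lemma}\label{kunneth}
Let $M=\M_{g,n}$. Suppose that $A^*(M)\to A^*(M_K)$ is onto whenever $K$ is the algebraic closure of a finitely generated extension of the ground field. Then $M$ has the CKgP. Over $\CC$, this hypothesis holds if $A^*(M)$ has countable dimension.
\end{lemma}
\begin{proof}
Rational Chow groups inject under algebraic field extensions. So $A^*(M)$ surjects onto the Chow group of the generic fiber of $M\times Z\to Z$, for every variety $Z$. Noetherian induction gives the K\"unneth surjectivity for schemes $Y$. It follows for stacks by finite-dimensional approximation and excision.

If $A^*(M_\CC)$ is countable, it is spanned by cycles defined over a countable algebraically closed subfield $k$. Each $K$ is isomorphic to $\CC$ over $k$, so the same cycles span $A^*(M_K)$.
\end{proof}

Let $\Lambda$ be the universal net on $U$, and let $H_i$ be the hyperplane class at $p_i$. Let $R_n\subset A^*(U_n)$ be the subring generated by the $c_j(\Lambda)$ and the $H_i$. Theorem \ref{nets} says that $A^*(U_n)=R_n$. By adjunction, $\psi_i=H_i-c_1(\Lambda)$.

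\begin{prop}\label{reduce}
Theorem \ref{nets} implies Theorem \ref{main}(1).
\end{prop}
\begin{proof}
By induction on $n$ and the results above, it suffices to treat the locus $\M^\circ=[U_n/PGL_5]$ of gonality $4$. The frame bundle of the Hodge bundle on $\M^\circ$ has Chow ring $A^*(\M^\circ)/(\lambda_1,\dots,\lambda_5)$. It is a $\mathbb G_m$-torsor over $U_n$, so this ring is generated by the image of $R_n$. On the frame bundle $H_i=\psi_i$, and $\Lambda$ is the kernel of $\Sym^2H^0(\omega_C)\to H^0(\omega_C^2)$. Its Chern classes are tautological by Grothendieck--Riemann--Roch. By induction on codimension, $A^*(\M^\circ)$ is tautological. This holds over every algebraically closed extension field, so Lemma \ref{kunneth} gives the CKgP.
\end{proof}

\section{Dependent locus for $n\le10$}\label{ten}

Consider the evaluation map $\ev\colon\Sym^2V^\vee\to\bigoplus_i\OO(2H_i)$ on $(\PP^4)^n$. By Noether's theorem and Serre duality, its corank at a point of $U_n$ is $h^0(C,\Gamma-K_C)$. The curve $C$ has no $g^1_3$, and hence no $g^2_5$. So
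\begin{equation}\label{corank}
\operatorname{corank}(\ev)\le\begin{cases}0&\text{if }n\le7,\\1&\text{if }n\le11,\\2&\text{if }n\le13.\end{cases}
\end{equation}

\begin{prop}\label{upto10}
Theorem \ref{nets} holds for $n\le10$.
\end{prop}
\begin{proof}
The locus where $\ev$ is onto is open in a Grassmann bundle over an open subset of $(\PP^4)^n$, so $R_n$ surjects onto its Chow ring. Elsewhere, writing $p_i=[v_i]$, there is a unique relation $\sum t_iv_i^2=0$ up to scale. Let $U_I$ be the locus where its support is $I$. Then $|I|\ge8$. Also $|I|\ne9$, because $x$ is a base point of $|K_C+x|$. Hence $|I|=2m$ with $m\in\{4,5\}$, and the points indexed by $I$ span a $\PP^{m-1}$.

Let $X_I\subset(\PP^4)^I$ be the locus of tuples that span a $\PP^{m-1}$ and have a unique relation, of full support. If we scale the $v_i$ so that $\sum v_i^2=0$, they define a map $V^\vee\to k^I$ whose image is a maximal isotropic subspace for the sum of squares. Thus $X_I$ has a finite cover by an open subset of $\PP(V\otimes\mathcal U)$, where $\mathcal U$ is the tautological bundle on $OG(m,2m)$. Changing the sign of one $v_i$ exchanges the two components of $OG(m,2m)$, so one component already covers $X_I$. In particular $X_I$ is irreducible, of dimension $25$ for $m=4$ and $34$ for $m=5$.

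The rational Chow ring of a component of $OG(m,2m)$ is generated by the $c_j(\mathcal U)$. On the cover we have $c_1(\OO(1))=H_i$ and $\mathcal U(1)=V^\vee/K$, where $K$ is the bundle of linear forms vanishing at the points. So $A_*(X_I)$ is spanned by polynomials in the $H_i$ and $c_1(K)$. If $m=5$ then $K=0$. If $m=4$, the linear form has a simple zero at $p_i\in C$, so $c_1(K)=H_i+\psi_i$ on $U_I$. Since $U_I$ is open in a Grassmann bundle over an open subset of $X_I\times(\PP^4)^{n-2m}$, we get $A_*(U_I)=R_n\cdot[U_I]$.

This description also shows that $U_I$ is irreducible, of codimension $4$ for $m=4$ and $3$ for $m=5$. For $m=4$ it is the degeneracy locus of $V^\vee\to\bigoplus_{i\in I}\OO(H_i)$. For $m=5$, after removing the previous loci, it is the degeneracy locus of $\Sym^2V^\vee/\Lambda\to\bigoplus_i\OO(2H_i)$. Both codimensions are the expected ones. Porteous' formula and excision finish the proof.
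\end{proof}

\section{Pencils of quadrics}\label{pencils}

\noindent\textbf{Standing assumption.} In Sections \ref{pencils} and \ref{twelve}, we have $11\le n\le13$ and $A^*(U_{n-1})=R_{n-1}$.

\begin{defn}
A class in $A^*(U_n)$ is \emph{negligible} if it lies in $\QQ+R_n^{>0}\cdot A^*(U_n)$.
\end{defn}
By induction on codimension, it is enough to prove that every class is negligible.

\subsection{Divisors on genus one curves}\label{calculus}
Let $\J\to\M_{1,1}$ be the universal elliptic curve, and let $\theta$ be the class of its zero section. Recall that $A^*(\M_{1,1})=\QQ$. In particular $\theta^2=0$.

Let $\pi\colon E\to S$ be a smooth genus one fibration over a smooth base, with Jacobian $J$. For $a\in J(S)$ put $\theta(a)=a^*\theta$. This is quadratic in $a$ by the theorem of the cube, and the diagonal of $E^2$ has class $\theta(y-z)$. A line bundle $A$ of degree $d\neq0$ defines a map $u\colon E\to J$ by $y\mapsto\OO(dy)\otimes A^{-1}$. The map $u\times u$ pulls the diagonal back to $d^2$ times the diagonal. So $u^*u_*=d^2$, and $u$ induces isomorphisms on the Chow groups of all fiber powers.

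This applies to multiplication by $d$ on $\J$. Hence the pullback $\alpha(a_1,\dots,a_n)$ of $\alpha\in A^*(\J^n)$ makes sense for $a_i\in J(S)\otimes\QQ$, and we may make rational linear changes of variables. We call the formal quotient $a=A/d$ the \emph{center} of $A$, and write $y-a=u(y)/d$. The seesaw principle and Grothendieck--Riemann--Roch give, for $d>0$,
\begin{equation}\label{center}
c_1(A)=d\,\theta(y-a)+\nu\quad\text{for some }\nu\in A^1(S),\qquad \ch(\pi_*A)=d\,e^{\nu}.
\end{equation}

\subsection{From nets to pencils}
Let $F\to U$ be the $\PP^2$-bundle of pencils $\Pi\subset\Lambda$, and put $\zeta=-c_1(\Lambda/\Pi)$. The map from $F$ to $G(2,\Sym^2V^\vee)$ is smooth. Let $\mathsf P$ be its image, and let $\mathcal S\to\mathsf P$ be the family of quartic surfaces $S=V(\Pi)$. We have maps
\[U_n\xleftarrow{\ p\ }F_n\xrightarrow{\ q\ }\mathcal S^n.\]
The map $q$ is a local complete intersection morphism, since $F_n$ is cut out by $n$ equations in an open subset of $F\times_{\mathsf P}\mathcal S^n$.

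\begin{lemma}\label{generate}
The $R_n$-module $A^*(U_n)$ is generated by the classes $p_*(\zeta^jq^*\gamma)$, for $\gamma\in A_*(\mathcal S^n)$ and $0\le j\le2$.
\end{lemma}
\begin{proof}
We treat the classes supported over a subvariety $Z\subset(\PP^4)^n$, by induction on $\dim Z$. Choose a dense open $Z^\circ$ on which the kernel $K$ and the cokernel of $\ev|_{Z^\circ}$ are trivial bundles. We may assume that $U_n|_{Z^\circ}$ is nonempty. Then the cokernel has rank $r\le2$, by \eqref{corank}.

The variety $U_n|_{Z^\circ}$ is open in $Z^\circ\times G(3,K)$. So its Chow group is generated over $R_n$ by its fundamental class and by classes supported over smaller subvarieties. Let $\gamma$ be the class of the closure of $\mathcal S^n|_{Z^\circ}$, which is an open subset of $Z^\circ\times G(2,K)$. Over this subset, the $n$ equations form a regular section of the subbundle
\[\Hom(\Lambda/\Pi,\operatorname{im}\ev)\subset\Hom\bigl(\Lambda/\Pi,\textstyle\bigoplus_i\OO(2H_i)\bigr).\]
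The excess intersection formula gives $q^*\gamma=\zeta^r\cdot[F_n|_{Z^\circ}]$ over $Z^\circ$. Since $p_*\zeta^2=1$, the class $p_*(\zeta^{2-r}q^*\gamma)$ is supported over $Z$ and restricts to $[U_n|_{Z^\circ}]$.
\end{proof}

Each surface $S$ is smooth along an ample divisor $C$. It therefore has isolated singularities and is normal. By the classification of normal Gorenstein surfaces with ample anticanonical class \cite{HW}, there are two cases. Either the minimal resolution of $S$ is a fivefold blowup of $\PP^2$, on which $H$ is the anticanonical class, or $S$ is a cone over a smooth elliptic quartic $E\subset\PP^3$.

Let $\mathsf K\subset\mathsf P$ be the closed locus of cones, and let $B\subset F$ be its preimage. Both are smooth. On $B$ the vertex $v$ does not lie on $C$, and projection from $v$ is a double cover $C\to E$. Let $x_i\in E$ be the image of $p_i$. We take the center of $\OO_E(1)$ as origin on $E$.

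\begin{defn}
For $\alpha\in A^*(\J^n)$, the \emph{bielliptic class} $\beta(\alpha)\in A^*(U_n)$ is the pushforward of $\alpha(x_1,\dots,x_n)$ from $B_n$.
\end{defn}

Let $H_v$ be the hyperplane class at $v$. The bundle $W_v$ of linear forms vanishing at $v$ has total Chern class $(1+H_v)^{-1}$. Adjunction on $E$ gives $c_1(\Pi)=c_1(W_v)=-H_v$, and evaluation at $v$ gives $\Lambda/\Pi\cong\OO(2H_v)$. Together with \eqref{center}, this shows that on $B_n$
\begin{equation}\label{onB}
H_v=c_1(\Lambda),\qquad\zeta=-2c_1(\Lambda),\qquad4\theta(x_i)=H_i+\tfrac14c_1(\Lambda).
\end{equation}
In particular, $\beta(\alpha)$ is negligible if $\alpha$ is a multiple of some $\theta(x_i)$. By the standing assumption, it is also negligible if $\alpha$ is independent of some $x_i$.

\begin{prop}\label{biell}
The $R_n$-module $A^*(U_n)$ is generated by $1$ and the bielliptic classes.
\end{prop}
\begin{proof}
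Let $S$ be a geometric fiber of $\mathcal S$ that is not a cone. The Picard group of its resolution is generated by the six effective classes $e_1,\dots,e_5,h-e_1-e_2$, each of degree one. So $A_1(S)$ is spanned by six lines, and hence by $H$ and five lines. It follows that $A_*(S^n)$ is spanned by exterior products of $1,H,H^2$ and these five lines. By Noetherian induction on $\mathsf P$, the group $A_*(\mathcal S^n)$ is spanned by classes of three kinds:
\begin{enumerate}
\item[(I)] classes $H_i^a\,\pi_i^*\gamma'$ with $\gamma'\in A_*(\mathcal S^{n-1})$;
\item[(II)] classes supported where all $n$ points lie on a union of five lines;
\item[(III)] classes supported over $\mathsf K$.
\end{enumerate}
We insert these in Lemma \ref{generate}. Kind (I) gives elements of $R_n$, by the standing assumption. Kind (II) gives zero, because five lines meet $C$ in at most ten points.

For kind (III) we may remove the vertices from the cones, which leaves an affine bundle over $E^n$. By Section \ref{calculus}, its Chow ring is that of $\J^n\times_{\M_{1,1}}\mathsf K$. We claim that this ring is generated by $A^*(\J^n)$ and $H_v$. Its quotient by $H_v$ is the Chow ring obtained by replacing $\mathsf K$ with the frame bundle of $W_v$. That frame bundle is the product of an open subset of affine space with the variety $\mathsf H$ of smooth elliptic quartics in $\PP^3$. The map $\mathsf H\to\M_{1,1}$ is a $PGL_4$-torsor followed by a gerbe banded by $\J[4]$. After any base change, pullback along either map is surjective on rational Chow groups. This proves the claim.

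The preimage under $q$ of $\mathcal S^n|_{\mathsf K}$ is $B_n$, which is smooth of the expected dimension. By \eqref{onB}, kind (III) thus gives $R_n$-multiples of bielliptic classes.
\end{proof}

\begin{prop}\label{odd}
If $n$ is odd, every bielliptic class is negligible.
\end{prop}
\begin{proof}
Let $\iota_i$ be the involution $x_i\mapsto-x_i$ of $\J^n$. Its quotient is a $\PP^1$-bundle over $\J^{n-1}$, so $\alpha+\iota_i^*\alpha=a+\theta(x_i)b$ with $a,b$ independent of $x_i$. Hence $\beta(\iota_i^*\alpha)\equiv-\beta(\alpha)$ modulo negligible classes. The automorphism $\iota_1\cdots\iota_n$ of the stack $\J^n$ is isomorphic to the identity. So $\beta(\alpha)\equiv(-1)^n\beta(\alpha)$.
\end{proof}

\section{Twelve points and the proof of Theorem \ref{nets}}\label{twelve}

Now let $n=12$. For $\alpha\in A^*(\J^{12})$ define
\[
\Psi(\alpha)=\int_t\alpha(x_1-t,\dots,x_{12}-t)\Bigl(4\theta(t)+\sum_{i=1}^{12}\theta(x_i-t)\Bigr),
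\]
where $\int_t$ is the pushforward along $\J^{13}\to\J^{12}$. Most of this section is devoted to the following relation.

\begin{prop}\label{relation}
If $\alpha$ restricts to zero on $\{x_1+\dots+x_{12}=0\}$, then $\beta(\Psi(\alpha))$ is negligible.
\end{prop}

\subsection{Plane sextic models}
Let $T_0\to U$ be the relative second symmetric product of the curve. It is smooth of dimension $38$. For $(C,D)\in T_0$, let $\ell$ be the line spanned by $D$, and let $\Pi\subset\Lambda$ be the pencil of quadrics containing $\ell$. In this way $T_0$ is open in a projective bundle over the space of pairs $(\ell,\Pi)$. Projection from $\ell$ gives a map $f\colon C\to\PP^2$ with $f^*\OO(1)=\OO_C(1)(-D)$. In families, the target is a $\PP^2$-bundle.

Choose coordinates $y_0,y_1,y_2,u_1,u_2$ with $\ell=\{y_0=y_1=y_2=0\}$. Then $\Pi$ is spanned by
\[l_{j1}u_1+l_{j2}u_2+q_j\qquad(j=1,2),\]
where the $l_{jk}$ are linear and the $q_j$ are quadratic in $y$. The columns $l_{\bullet1}$ and $l_{\bullet2}$ are vectors in a six-dimensional space, and their coordinates are free parameters. They do not both vanish, since $V(\Pi)$ is normal. So the locus $B_0\subset T_0$ where they are dependent is smooth of codimension $5$.

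On $B_0$ the surface $V(\Pi)$ is a cone, and $\ell$ is the ruling over a point $x\in E$. Thus $B_0$ is the curve $E$ over $B$. Here $f$ is the double cover of $E$, embedded as a plane cubic by $\OO_E(1)(-x)$. Let $T_1$ be the blowup of $T_0$ along $B_0$.

\begin{lemma}\label{nodes}
Over $T_1$ there is a flat family of curvilinear subschemes $Z\subset\PP^2$ of length $5$, such that every subscheme of length $m$ of a fiber pulls back to a divisor of degree $2m$ on $C$. It identifies each $\PP^4$ in the exceptional divisor with a complete linear system of degree $5$ on the cubic $E$.
\end{lemma}
\begin{proof}
First work away from $B_0$. As $C$ has gonality $4$, the map $f$ is birational or a double cover of a smooth cubic. In the second case $C$ would lie on a cone over that curve, and $D$ would be linearly equivalent, hence equal, to a fiber of $f$. This happens only on $B_0$. So $f(C)$ is a sextic of geometric genus $5$. It has only double points, since $C$ has no $g^1_3$.

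At a singularity $b^2=a^{k+1}$ with delta invariant $\delta$, the cokernel of $\OO_{\PP^2}\to f_*\OO_C$ is the cyclic module $\OO/(b,a^\delta)$. This cokernel commutes with base change and has constant length $5$, so its annihilator defines a flat family $Z$. The subscheme $(b,a^m)$ with $m\le\delta$ pulls back to a divisor of degree $2m$.

Near a point of $B_0$, arrange that one fixed coordinate of $l_{\bullet2}$ is nonzero and that the same coordinate of $l_{\bullet1}$ is zero. The other five coordinates of $l_{\bullet1}$ generate the ideal of $B_0$. On $T_1$ write $l_{\bullet1}=\epsilon\,l'_{\bullet1}$, where $\epsilon$ is a local equation of the exceptional divisor. Define $Z$ by the $2\times2$ minors of
\[\begin{pmatrix}l'_{11}&l_{12}&q_1\\ l'_{21}&l_{22}&q_2\end{pmatrix}.\]
When $\epsilon=0$, the minor $G=l_{12}q_2-l_{22}q_1$ is the equation of $E$. The last two columns then give an exact sequence
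\[0\to\OO\oplus\OO(-1)\to\OO(1)^{\oplus2}\to\mathcal K\to0,\]
where $\mathcal K$ is a line bundle of degree $5$ on $E$. The space $H^0(\mathcal K)=H^0(\OO(1))^{\oplus2}/\langle l_{\bullet2}\rangle$ is the normal space of $B_0$, and $Z$ is the divisor of the section $l'_{\bullet1}$. So $Z$ has the stated properties on the exceptional divisor. It is flat nearby, being determinantal of the expected codimension.

The two definitions agree at a general point. There $V(\Pi)$ is smooth, and both give the five points to which the lines meeting $\ell$ are contracted. They therefore glue to a morphism from $T_1$ to the Hilbert scheme.
\end{proof}

\subsection{Sextic del Pezzo surfaces}
Let $T\to T_1$ parametrize flags $Z_1\subset Z_2\subset Z_3\subset Z$, with $Z_j$ of length $j$. Locally this means splitting three linear factors off a monic quintic. So $T\to T_1$ is finite, flat and generically \'etale, and $T$ is reduced, Cohen--Macaulay and proper over $U$. By Lemma \ref{nodes}, each $f^{-1}(Z_j)$ is a relative Cartier divisor of degree $2j$.

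Let $\Omega\subset T$ be the preimage of the exceptional divisor. On $\Omega$ write $Z_j=z_1+\dots+z_j$. The map $(x,z_1,z_2,z_3)$ makes $\Omega$ a $\PP^1$-bundle over the fiber power $E^4$ over $B$. Its fibers are lines in the $\PP^4$'s, so $\OO(\Omega)$ has degree $-1$ on them.

Let $\mathcal H$ be the variety of lines $\ell$ together with a curvilinear flag $Z_1\subset Z_2\subset Z_3$ in the corresponding plane. For suitable affine coordinates $a,b$, the flags are given by the ideals $(b-\varphi(a),(a-a_1)\cdots(a-a_j))$ with $\deg\varphi\le2$. These charts show that $\mathcal H$ is smooth. They also show that successively blowing up $Z_1,Z_2,Z_3$ amounts to blowing up three sections. We obtain a smooth family of surfaces $X\to\mathcal H$, on which $Z_j$ pulls back to $e_1+\dots+e_j$. The map $f$ lifts to $f\colon C\to X$ over $T$, and each $f^*e_j$ is a relative effective divisor of degree $2$.

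The ring $A^*(X^{12})$ is generated over $A^*(\mathcal H)$ by the classes $h,e_1,e_2,e_3$ on the twelve factors. We have $f^*h=H-D$, and $D,f^*e_1,f^*e_2,f^*e_3$ have total degree $8$. So Lemma \ref{few} gives:
\begin{equation}\label{ambient}
\text{classes pulled back from $X^{12}$ to $T_{12}$ push forward into $R_{12}$.}
\end{equation}

Put $L=\OO_X(3h-e_1-e_2-e_3)$. On each fiber $L$ is anticanonical, $f^*L$ has degree $12$, and $f_*[C]\in|L^2|$. The cubics containing $Z_3$ form a rank $7$ bundle $\mathcal V$ of sections of $L$. Let $\mathcal E\to\PP\mathcal V$ be the resulting family of anticanonical curves. Such a curve contains $f(C)$ only over $\Omega$, and there only if it is the curve $E$ defined by $G$. On $\Omega$ put $\OO(-1)=\langle G\rangle$, and let $N=L(1)|_E$ be the normal bundle of $E$ in $X$.

\begin{lemma}\label{saturate}
On $T$, the map $\mathcal V\to H^0(C,f^*L)$ factors through a rank $7$ subbundle $\mathcal V'$, which equals $\mathcal V$ away from $\Omega$. On $\Omega$ there is an exact sequence
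\[0\to H^0(E,N)\to\mathcal V'(1)\to\OO(\Omega)|_\Omega\to0.\]
\end{lemma}
\begin{proof}
Near $\Omega$, eliminating $u_2$ from the two quadrics gives $G=\epsilon\,c\,u_1$ on $C$, where $c=l'_{11}l_{22}-l_{12}l'_{21}$. On $\Omega$ the forms $l_{12},l_{22}$ are independent, and $l'_{\bullet1}$ is not proportional to $l_{\bullet2}$. So $c\ne0$. The function $u_1/y_0$ does not descend to $E$. Hence $G/\epsilon$ is independent of the image $H^0(E,L)$ of $\mathcal V$. Let $\mathcal V'$ be the elementary modification of $\mathcal V$ obtained by adjoining $G/\epsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{relation}}
Apply Lemma \ref{anti} to $\mathcal E$ and $A=L^2$, obtaining $Y_0\subset Y\subset\mathcal E^{12}$. Over the locus of smooth anticanonical curves, let $t$ be the center of $L$. There the class $\alpha(x_1-t,\dots,x_{12}-t)$ vanishes on $Y_0$, by the hypothesis on $\alpha$. Extend this class to $Y$. Its restriction to $Y_0$ is supported over the singular curves. By Lemma \ref{anti} we can correct the extension by a class supported over the singular curves, and obtain $\tilde\alpha\in A^*(Y)$ with $\tilde\alpha|_{Y_0}=0$.

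\textit{Step 1: the intersection.} Consider $\mathcal W=T_{12}\times_{X^{12}}\mathcal E^{12}$. It is the zero scheme, in $T_{12}\times_{\mathcal H}\PP\mathcal V$, of the composite
\[\OO(-1)\to\mathcal V'\to\bigoplus_{i=1}^{12}L_{f(p_i)}.\]
So it carries a refined intersection class $w$ of dimension $38+12+6-12=44$.

The points of $\mathcal W$ whose anticanonical curve contains $f(C)$ form a copy of $\Omega_{12}$. At any other point, the anticanonical curve pulls back to the reduced divisor $\Gamma$. It is then smooth at each $f(p_i)$, and $f_*[C]$ cuts out $\sum f(p_i)$ on it. So these points map to $Y_0$, and all of $\mathcal W$ maps to $Y$. The closure of $\mathcal W\setminus\Omega_{12}$ also maps to $Y_0$, since $Y_0$ is closed over the smooth curves.

Let $\mathcal W'\subset\mathcal W$ be the closed set of points over $\Omega$ at which $\Gamma$ is the divisor of a section in $\mathcal V'$. It has dimension at most $37+6=43$, so we may remove it when computing $w$. In its complement, $\Omega_{12}$ is the open and closed part where $\mathcal V'\to\bigoplus L_{f(p_i)}$ is injective. There $\mathcal W$ is the zero scheme of a section of $\mathcal V'(1)$. By the construction of $\mathcal V'$, this section is regular and has zero scheme $\Omega_{12}$. The excess intersection formula and Lemma \ref{saturate} now give
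\[w=\mathbf e\cdot[\Omega_{12}]+w',\qquad\mathbf e=c_5\Bigl(\sum_iN_{x_i}-H^0(E,N)-\OO(\Omega)\Bigr),\]
where $w'$ is a combination of subvarieties mapping to $Y_0$. In particular $\tilde\alpha\cdot w'=0$.

Extend $\tilde\alpha$ to $\mathcal E^{12}$, push it to $X^{12}$, and pull back to $T_{12}$. The result is the pushforward of $\tilde\alpha\cdot w$. By \eqref{ambient}, the pushforward to $U_{12}$ of
\begin{equation}\label{excess}
\alpha(x_1-t,\dots,x_{12}-t)\cdot\mathbf e\in A^*(\Omega_{12})
\end{equation}
therefore lies in $R_{12}$.

\textit{Step 2: integration over $\PP^1$.} Write the direct image of $\OO_C$ on $E$ as $\OO\oplus M^{-1}$. By Riemann--Hurwitz and \eqref{onB}, we have $c_1(M)=4\theta(y)+\mu$, where $\mu$ is a multiple of $c_1(\Lambda)$. The bundle $N$ is pulled back from $E^4$. By Lemma \ref{saturate}, $\OO(\Omega)|_\Omega$ is a line subbundle of the rank two bundle
\[H^0(C,f^*N)/H^0(E,N)=H^0(E,N\otimes M^{-1}).\]
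It has degree $-1$ on the fibers of $\Omega\to E^4$, so it identifies $\Omega$ with the projectivization of this bundle. Hence $\mathbf e$ pushes forward to
\[\mathbf e'=c_4\Bigl(\sum_iN_{x_i}-H^0(E,N)-H^0(E,N\otimes M^{-1})\Bigr).\]

\textit{Step 3: integration over $E^4$.} The bundle $\OO_E(1)(-x)$ has center $-x/3$. By \eqref{center}, the relative anticanonical class of the plane restricts to $9\theta(y+x/3)$ on $E$. Adjunction gives
\[c_1(N)=9\theta(y+x/3)-\sum_{j=1}^3\theta(y-z_j)=6\theta(y-t)+\nu,\]
where, with $w_j=z_j+x/3$,
\[t=-\frac x3-\frac16\sum_jw_j,\qquad\nu=-\sum_j\theta(w_j)-\frac16\,\theta\Bigl(\sum_jw_j\Bigr).\]
It follows that $c_1(N\otimes M^{-1})=2\theta(y-3t)+\nu-12\theta(t)-\mu$. Write $[a]$ for a formal line bundle with first Chern class $a$. By \eqref{center}, we have $\mathbf e'=c_4([\nu]\otimes\mathcal R)$, where
\[\mathcal R=\sum_i[6\theta(x_i-t)]-6[0]-2[-12\theta(t)-\mu].\]
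As $\mathcal R$ has rank $4$, this gives $\mathbf e'=\sum_{k=0}^4\nu^kc_{4-k}(\mathcal R)$.

Use $w_1,w_2,w_3,t$ as variables on $E^4$. Only $\nu$ involves the $w_j$. The integral of $\nu^k$ over the $w_j$ lies in $A^{k-3}(\M_{1,1})$, so it vanishes for $k\ne3$. For $k=3$ it is nonzero, because $-\nu$ is ample on the fibers of $\J^3$. Finally,
\[c_1(\mathcal R)=6\Bigl(4\theta(t)+\sum_i\theta(x_i-t)\Bigr)+2\mu.\]
So \eqref{excess} pushes forward to a nonzero multiple of $\beta(\Psi(\alpha))$ plus a multiple of $c_1(\Lambda)$. This proves the proposition. \qed

\subsection{Proof of Theorem \ref{nets}}
We use induction on $n$. By Propositions \ref{upto10}, \ref{biell} and \ref{odd}, it remains to show that every bielliptic class is negligible when $n=12$.

Put $s=\frac1{12}\sum x_i$ and $x_i'=x_i-s$. Then
\[\sum_i\theta(x_i-t)=\sum_i\theta(x_i')+12\,\theta(s-t).\]
Let $\alpha\in A^*(\J^{12})$. The class $\alpha(x_1,\dots,x_{11},-x_1-\dots-x_{11})$ is independent of $x_{12}$. After subtracting it, we may assume that $\alpha$ vanishes on $\{s=0\}$. In the variables $x'_1,\dots,x'_{11},s$ we can then write
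\[\alpha=\alpha_-+\theta(s)\,b(x'),\]
where $\alpha_-$ is odd under $s\mapsto-s$. Proposition \ref{relation} applies to both summands.

An odd class has integral zero over $s$ and is killed by $\theta(s)$. So $\Psi(\alpha_-)=4\alpha_-$. Since $\theta^2=0$, we also have
\[\Psi(\theta(s)b)=b\Bigl(4\theta(s)+\sum_i\theta(x_i')\Bigr)=-8\,\theta(s)b+b\sum_i\theta(x_i).\]
The last term has negligible image under $\beta$. Hence $\beta(\alpha_-)$ and $\beta(\theta(s)b)$ are both negligible. \qed

\section{Infinite generation}\label{inf}

Cohomology has complex coefficients in this section. Let $\mathbb H$ and $\mathbb V$ be the local systems $H_1$ on $\A_1=\M_{1,1}$ and on $\A_2$, identified with their duals by the polarizations. Put $\mathbb S=\Sym^{10}\mathbb H$. Let $\Delta=\sum\tau(k)q^k$ be the cusp form of weight $12$, and let $\delta\in H^1(\A_1,\mathbb S)$ be its class.

By Eichler--Shimura theory, $\delta$ and $\bar\delta$ span the \emph{cuspidal part} of $H^1(\A_1,\mathbb S)$. This is both the image of $H^1_c$ and the part of lowest weight. The Hecke operator $T_k$, the sum of $\Sym^{10}g$ over isogenies $g$ of degree $k$, acts on it by $\tau(k)$.

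\subsection{A nonzero class on $\M_2$}
Let $\mathbb W$ be the irreducible local system on $\A_2$ of highest weight $(15,5)$. If $v,w$ span a Lagrangian plane, then $v^{\otimes10}\otimes(v\wedge w)^{\otimes5}$ is a highest weight vector of this weight. Fix an $Sp_4$-equivariant map $\pr\colon\mathbb V^{\otimes20}\to\mathbb W$ that is nonzero on it. The map $\pr$ kills every tensor with the symplectic form in two of its slots, since $\mathbb W$ does not occur in $\mathbb V^{\otimes18}$. For a linear map $\phi\colon\mathbb H\to\mathbb V$ between fibers, define
\[\iota_\phi\colon\mathbb S\to\mathbb W,\qquad v^{10}\mapsto\pr\bigl(\phi(v)^{\otimes10}\otimes\phi(\omega_{\mathbb H})^{\otimes5}\bigr),\]
where $\omega_{\mathbb H}\in\wedge^2\mathbb H$ is the symplectic form.

Let $\N_d$ be the stack of homomorphisms $\phi\colon E\to A$, with $(A,\Theta)\in\A_2$, $E\in\A_1$ and $\deg\phi^*\Theta=d$. It is a smooth surface, finite and unramified over $\A_2$. Pulling back from $\A_1$, applying $\iota_\phi$ and pushing forward defines
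\[\eta_d\colon H^1(\A_1,\mathbb S)\to H^3(\A_2,\mathbb W).\]

\begin{prop}\label{nonzero}
The restriction of $\eta_2(\delta)$ to $\M_2$ is nonzero.
\end{prop}
\begin{proof}
Suppose that it is zero. The complement of $\M_2$ in $\A_2$ is the quotient of $\N_1=\A_1\times\A_1$ by the exchange of factors. So $\eta_2(\delta)$ is pushed forward from $H^1(\A_1\times\A_1,\mathbb W)$. By the K\"unneth formula and Lemma \ref{spherical}(1), this group is the sum of two copies of $H^1(\A_1,\mathbb S)$, which are swapped by the exchange. Hence $\eta_2(\delta)=\eta_1(\gamma)$ for some $\gamma$. Gysin maps are strict for the weight filtration, so we may take $\gamma$ cuspidal.

\textit{Step 1: compactification.} Let $j\colon\A_2\to\overline\A$ be Mumford's partial compactification \cite{Mumford}. Its boundary is $\mathcal K=[\J/\pm1]$, and the point $(E_0,z)$ corresponds to the extension of $E_0$ by $\mathbb G_m$ with class $z$. Enlarge $\N_e$ to $\overline\N_e\to\overline\A$ by letting the complementary elliptic curve of $\phi(E)$ degenerate. Then $\overline\N_e$ is smooth and proper over $\A_1$. Its boundary is
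\[\mathcal K_e=\bigl[\{(h\colon E\to E_0,\ z):\ \deg h=e,\ z\in\ker\hat h\}/\pm1\bigr].\]
Near the boundary, each branch of $\overline\N_e$ is defined by requiring the off-diagonal period to be a given torsion point. So it is transverse to $\mathcal K$.

Choose compactly supported lifts of $\delta$ and $\gamma$. Pushing them forward from $\overline\N_2$ and $\overline\N_1$ gives classes $\bar\eta_2(\delta),\bar\eta_1(\gamma)\in H^3(\overline\A,j_*\mathbb W)$. The exact sequence
\[H^1(\mathcal K,R^1j_*\mathbb W)\xrightarrow{\ \partial\ }H^3(\overline\A,j_*\mathbb W)\to H^3(\A_2,\mathbb W)\]
shows that $\bar\eta_2(\delta)-\bar\eta_1(\gamma)=\partial\chi$ for some $\chi$. We test this equation with the maps
\[\ell_e\colon H^3(\overline\A,j_*\mathbb W)\to H^1(\A_1,\mathbb S)\]
that pull back to $\overline\N_e$, apply the transpose $\iota_\phi^t$, and push forward to $\A_1$.

\textit{Step 2: intersections.} Let $\sigma(m)$ be the sum of the divisors of $m$, with $\sigma(0)=-\frac1{24}$. Let $Q$ be the polynomial of Lemma \ref{spherical}, and put
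\begin{equation}\label{F}
F(m)=\sum_{k=1}^m\tau(k)\,\sigma(m-k)\,Q(k,m-k).
\end{equation}
We claim that $\ell_e\bar\eta_d$ is multiplication by $F(de)$ on cuspidal classes, when $\gcd(d,e)=1$.

A point of $\N_d\times_{\A_2}\N_e$ is a pair $\phi_1\colon E_1\to A$, $\phi_2\colon E_2\to A$. Put $g=\hat\phi_2\phi_1$ and $k=\deg g$, so that $0\le k\le de$. By Lemma \ref{spherical}(2), the map on coefficients is $Q(k,de-k)\Sym^{10}g$. The components with $k=0$ therefore contribute nothing.

Suppose that $0<k<de$. The two branches are then distinct real hyperplane sections of the Siegel space in its quadric embedding, so they are transverse. The isogeny $E_1\times E_2\to A$ pulls $\Theta$ back to a polarization determined by $g$, with Euler characteristic $de-k$. This polarization is primitive, as $\gcd(d,e)=1$, so its kernel is $(\mathbb Z/(de-k))^2$. For given $g$, the choices of $A$ correspond to the subgroups of order $de-k$ in this kernel. There are $\sigma(de-k)$ of them, and the contribution is $\sigma(de-k)Q(k,de-k)T_k$.

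Suppose that $k=de$. Then $\phi_1$ and $\phi_2$ have the same image $E_0$, whose degree divides $d$ and $e$. So $A=E_0\times E'$ as a polarized surface. The factorization $E_1\to E_0\to E_2$ is determined by $g$, while $E'$ ranges over $\Mb_{1,1}$. Only these components meet the boundary, since an extension of an elliptic curve by $\mathbb G_m$ contains at most one elliptic subgroup. The excess bundle is the normal bundle of the product locus, which has degree $-\frac1{24}$ in $E'$. The contribution is $\sigma(0)Q(de,0)T_{de}$. This proves the claim.

\textit{Step 3: the boundary term.} We claim that $\ell_e\partial\chi=e^6\,T_e\,\ell_1\partial\chi$. By transversality, $\ell_e\partial\chi$ is, up to a fixed sign, the pushforward of $\iota_\phi^t\chi$ from $\mathcal K_e$ to $\A_1$.

On $\J$, the class $\chi$ lies in the group cohomology of $SL_2(\mathbb Z)\ltimes\mathbb Z^2$. Its coefficients are the coinvariants of $\mathbb W$ under the local monodromy, which form an algebraic representation of $SL_2\ltimes\mathbb G_a^2$. The lattices $\mathbb Z^2$ and $\frac1e\mathbb Z^2$ have the same cohomology with unipotent coefficients. So $\chi$ extends to $SL_2(\mathbb Z)\ltimes\frac1e\mathbb Z^2$.

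In this larger group, conjugation by a lift of $z$ carries a subgroup of $SL_2(\mathbb Z)$ to the fundamental group of the component through $(h,z)$. The same element carries the map $\iota_\phi^t$ at $(h,0)$ to the one at $(h,z)$. Inner automorphisms act trivially on cohomology, so each of the $e$ values of $z$ contributes as much as $z=0$. At $z=0$ we have $\phi=\phi_0h$ with $\phi_0$ of degree one, and $\iota_\phi=e^5\,\iota_{\phi_0}\Sym^{10}h$. Summing over $h$ proves the claim.

\textit{Step 4.} Put $\mu=\ell_1\partial\chi$. We have shown that
\[F(2e)\,\delta-F(e)\,\gamma=e^6\,T_e\mu\qquad\text{for all odd }e.\]
The case $e=1$ shows that $\mu$ is cuspidal, so $T_e\mu=\tau(e)\mu$. Applying a linear form that sends $\delta$ to $1$ contradicts Lemma \ref{modular}.
\end{proof}

\subsection{Restriction to the boundary}
The class $\delta$ is represented by a holomorphic $11$-form on $\J^{10}$, which extends to a form $\omega$ on $\Mb_{1,11}$. Let $\mathcal C\to\M_2$ be the universal curve. The part of $H^*(\mathcal C^{20})$ that is odd under the hyperelliptic involution of each factor is $H^{*-20}(\M_2,\mathbb V^{\otimes20})$. Projecting onto it and applying $\pr$ gives a map
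\[P\colon H^*(\mathcal C^{20})\to H^{*-20}(\M_2,\mathbb W).\]

The map $P$ kills multiples of $\psi_i$. Indeed $A^1(\M_2)=0$, so $\psi_i$ is proportional to the Weierstrass divisor, which the $i$th involution fixes pointwise. It also kills classes pushed forward from a diagonal $\{p_i=p_j\}$. A class on the diagonal that is odd in the common point has projection zero. An even class has the form $a+\psi_ib$ with $a,b$ independent of that point, and the projection of $a\cdot[p_i=p_j]$ has the symplectic form in slots $i,j$.

For $\zeta\in A^*(\M_{2,20}\times\Mb_{1,11})$, choose an extension $\bar\zeta$ to $\mathcal C^{20}\times\Mb_{1,11}$. Let it act on $\omega$ as a correspondence, and put $\Phi(\zeta)=P(\bar\zeta^*\omega)$. By the previous paragraph, $\Phi$ is well defined. It vanishes on the following classes:
\begin{enumerate}
\item[(a)] multiples of the $\psi$ classes of $\M_{2,20}$;
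\item[(b)] exterior products, because $\omega$ has odd degree;
\item[(c)] classes supported over the image of $\Mb_{0,13}\to\Mb_{1,11}$, because $H^{11}(\Mb_{0,13})=0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{infinite}]
First let $n=24-2g=10+2(7-g)$. Let $\overline{\mathcal B}$ be the smooth proper stack of admissible double covers of genus one curves by genus $g$ curves \cite{ACV}, with ordered branch points and $17-g$ ordered pairs of conjugate points. It has dimension $g+15$. Map it to $\Mb_{g,n}$ by keeping one point from each of the first ten pairs and both points from the other pairs. Map it to $\Mb_{1,11}$ by keeping the images of the first ten pairs, with the first branch point as origin. Let $\Xi\in A^*(\Mb_{g,n}\times\Mb_{1,11})$ be the pushforward of its fundamental class.

Let $\xi\colon\M_{2,20}\to\Mb_{g,n}$ glue the last $g-2$ pairs of points, and put $\zeta=(\xi\times1)^*\Xi$. Suppose that $A^*(\M_{g,n})$ has countable dimension. By Lemma \ref{kunneth}, $\Xi$ is a sum of exterior products and of classes supported over the boundary of $\Mb_{g,n}$. Every branch of the boundary that meets the image of $\xi$ contains it locally, and its normal bundle has class $-\psi_i-\psi_j$ there. So $\zeta$ is a sum of classes of types (a) and (b), and $\Phi(\zeta)=0$.

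We now compute $\Phi(\zeta)$ directly. The class $\zeta$ comes from a cycle of dimension $17$ on $\M_{2,20}\times_{\Mb_{g,n}}\overline{\mathcal B}$. By (c), we may restrict to the open part where the target of the cover is a smooth genus one curve $E$ with rational trees attached. There the genus two component $C$ is a double cover of $E$. Each of the $g-2$ loops of the source comes from a tree whose preimage joins two conjugate points of $C$. So the target has at least $g-2$ nodes, and this open part has dimension at most $17$. It is nonempty. Hence all its components have dimension $17$ and occur with positive multiplicity.

At a general point of a component, $C\to E$ is a general bielliptic cover. The twenty points consist of ten general points and five general conjugate pairs. The origin of $E$ is a branch point of $C\to E$ or the image of a glued pair, so it does not depend on the first ten points.

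Over $\M_2$, the stack $\N_2$ is the stack of such covers, with $\phi\colon E\to\operatorname{Jac}C$ given by pullback. The part of the pullback of $\omega$ that is odd in each of the first ten points is $\phi^{\otimes10}(\delta)$. This holds for any choice of origin, since translations act trivially on $H^1(E)$. Each conjugate pair contributes the odd part of the graph of the bielliptic involution. This is $\pm\phi(\omega_{\mathbb H})$ plus a multiple of the symplectic form. So, up to a common sign, every component contributes a positive multiple of $\eta_2(\delta)|_{\M_2}$. By Proposition \ref{nonzero}, $\Phi(\zeta)\ne0$. This contradiction proves the theorem for $n=24-2g$.

To increase $n$, we show that pullback induces an injection
\[A^*(\M_{g,n})/(\psi_1,\dots,\psi_n)\to A^*(\M_{g,n+1})/(\psi_1,\dots,\psi_n).\]
If $a$ is in the kernel, then on the universal curve its pullback is $\sum\psi_ib_i+\sum\sigma_{i*}c_i$, where the $\sigma_i$ are the sections. Pulling back along $\sigma_1$ gives $a=\sum\psi_i\sigma_1^*b_i-\psi_1c_1$, as required. The $\psi_i$ are nilpotent, so $A^*(\M_{g,n})$ has countable dimension if its quotient by them does. The theorem follows by induction on $n$.
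\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Theorem \ref{nets} and Proposition \ref{reduce}. Part (2) is the case $g=5$ of Theorem \ref{infinite}. A finitely generated $\QQ$-algebra is countable, which gives the last assertion.
\end{proof}

\appendix

\section{A pairing on the representation of highest weight $(15,5)$}

Let $H$ and $V$ be symplectic spaces of dimensions $2$ and $4$, and let $W$ be the representation of $Sp(V)$ of highest weight $(15,5)$. We say that $\phi\colon H\to V$ has degree $d$ if it multiplies the symplectic form by $d$.

\begin{lemma}\label{spherical}
Let $\phi_1,\phi_2$ have nonzero degrees $d,e$. Put $g=\phi_2^t\phi_1$ and $k=\det g$.
\begin{enumerate}
\item The map $\iota_{\phi_1}$ identifies $\Sym^{10}H$ with the invariants of $SL(\phi_1(H)^\perp)$ in $W$.
\item For a suitable scaling of the invariant form on $W$, we have $\iota_{\phi_2}^t\iota_{\phi_1}=Q(k,de-k)\Sym^{10}g$, where
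\[Q(s,t)=\sum_{j=0}^5(-1)^j\binom{17}{j+1}\binom5j s^{5-j}t^j.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Up to scaling, the maps of nonzero degree form one dense $Sp(V)$-orbit. So $\iota_{\phi_1}\neq0$, and it is injective by Schur's lemma. Its image consists of invariants. By the branching rule from $Sp_4$ to $Sp_2$, the invariants have dimension $15-5+1=11$. This proves (1).

For (2), we may assume by homogeneity that $e=1$. Write $\phi_1=(g,g')$ according to $V=\phi_2(H)\oplus\phi_2(H)^\perp$. Put $s=\det g$ and $t=\det g'$, so that $s+t=d$. The map $\iota_{\phi_2}^t\iota_{\phi_1}$ is a polynomial of degree $20$ in $(g,g')$, equivariant for three copies of $SL_2$. By Schur's lemma it equals $\sum_jc_js^{5-j}t^j\cdot\Sym^{10}g$ for some constants $c_j$. It is nonzero by (1), since the form on $W$ is nondegenerate on the invariants.

Because $\pr$ kills the symplectic form, this polynomial is annihilated by the Laplacian $\det(\partial/\partial g)+\det(\partial/\partial g')$. The Laplacian sends $s^at^b\Sym^{10}g$ to
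\[\bigl(a(a+11)s^{a-1}t^b+b(b+1)s^at^{b-1}\bigr)\Sym^{10}g.\]
Hence $(5-j)(16-j)c_j+(j+1)(j+2)c_{j+1}=0$. This determines the $c_j$ up to scale, and the coefficients of $Q$ satisfy it.
\end{proof}

\section{A cusp form of weight $24$}

\begin{lemma}\label{modular}
With $F$ as in \eqref{F}, there are no $c,c'\in\CC$ such that $F(2e)-cF(e)=c'e^6\tau(e)$ for all odd $e$.
\end{lemma}
\begin{proof}
Put $D=q\,d/dq$ and $E_2=D\Delta/\Delta=-24\sum_{m\ge0}\sigma(m)q^m$. For a positive integer $a$, the Rankin--Cohen bracket
\[[\Delta,\Delta^a]_6=\sum_{r+s=6}(-1)^r\binom{17}{s}\binom{12a+5}{r}D^r\Delta\cdot D^s(\Delta^a)\]
is modular of weight $24+12a$ \cite{Zagier}. Its quotient by $\Delta^a$ is a polynomial in $a$, so every coefficient of that polynomial is modular of weight $24$. The coefficient of $a$ is
\[2D^6\Delta-\sum_{j=0}^5(-1)^j\binom{17}{j+1}\binom5jD^{5-j}\Delta\cdot D^jE_2.\]
Dividing by $24$, we find that
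\[h=\sum_{m\ge1}\Bigl(F(m)+\frac{m^6\tau(m)}{12}\Bigr)q^m=-\frac58q+1317q^2+\cdots\]
is a nonzero cusp form of weight $24$ and level one, with rational coefficients.

Suppose that $c$ and $c'$ exist, and put $f=(T_2-c)h$. For odd $e$ we have $\tau(2e)=\tau(2)\tau(e)$, so the $e$th coefficient of $f$ is $c''e^6\tau(e)$ for a constant $c''$. That is,
\[f(q)-f(-q)=c''D^6\bigl(\Delta(q)-\Delta(-q)\bigr).\]
The left side is modular for $\Gamma_0(4)$. The sixth derivative of a nonzero modular form of weight $12$ is quasimodular of depth $6$, and so is not modular. Hence $c''=0$.

The coefficient of $q$ in $f$ now vanishes, so $f$ is a multiple of $\Delta^2=q^2-48q^3+\cdots$. Its coefficient of $q^3$ also vanishes, so $f=0$. Thus $h$ is an eigenvector of $T_2$, and its eigenvalue is rational. But the eigenvalues of $T_2$ on cusp forms of weight $24$ are $540\pm12\sqrt{144169}$, which are irrational.
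\end{proof}

\end{document}
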